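\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\LL{\mathbb L}
\def\H{\mathcal H}
\def\F{\mathcal F}
\def\G{{\sf G}}
\def\B{{\sf B}}
\def\g{\mathfrak g}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\kk{{\sf k}}
\def\Id{{\sf Id}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Resonances and Natural Boundaries for\\ Homogeneous Operators on Graded Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
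We determine in which steps the resolvent of a sublaplacian on a stratified Lie group can always be continued through the spectrum. For each $r\ge4$ we construct a stratified group of step $r$ on which, for every sublaplacian, the positive half-line is a natural boundary of the cut-off resolvent. This is already seen on a single smooth function with arbitrarily small support, and no bounded compactly supported potential removes it. Step four is the first possible one. On graded groups with weights at most three, the cut-off resolvent of every positive Rockland operator extends to the whole Riemann surface of the logarithm, and the resonances created by compactly supported potentials obey a polynomial bound.
\end{abstract}

\section{Introduction}\label{intro}

Consider a stratified Lie group $\G$, with dimension $N$, homogeneous dimension $M$ and step $r$, and a positive sublaplacian $\Delta$ acting in $\H:=L^2(\G)$. Its spectrum is $[0,\infty)$. M\u antoiu \cite{Ma} showed that homogeneity alone gives weighted estimates for $(\Delta-z)^{-1}$ that are uniform up to the spectrum, whatever the step. We study the question that comes next in scattering theory: can the resolvent be continued \emph{through} the spectrum? Such a continuation is what defines resonances. For a bounded, compactly supported, complex potential $V$, and the characteristic function $\chi$ of a compact set containing its support, the relevant operators are
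\begin{equation}\label{cutoff}
T(z):=\chi(\Delta-z)^{-1}\chi\,,\qquad T_V(z):=\chi(\Delta+V-z)^{-1}\chi\,.
\end{equation}

Two results give the answer. The main one is Theorem \ref{main}. It provides, \emph{for every $r\ge4$, a stratified group of step $r$ on which the following holds for every sublaplacian. Each non-empty open set supports a function $f\in C_0^\infty(\G)$ such that $(0,\infty)$ is a natural boundary of}
\begin{equation}\label{element}
z\mapsto\big\<(\Delta-z)^{-1}f,f\big\>\,.
\end{equation}
Such functions $f$ are in fact generic. If $\chi=1$ on some open set, the half-line is also a natural boundary of $T_V$, for every $V$ (Corollary \ref{perturbed}). We use the term in the following sense.

\begin{Definition}
Let $F$ be a scalar or operator-valued meromorphic function on $\C\setminus[0,\infty)$. The half-line $(0,\infty)$ is {\rm a natural boundary} of $F$ if there is no $t>0$ such that $F$ extends meromorphically to a neighbourhood of $t$, either from the upper or from the lower half-plane.
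\end{Definition}

The second result, Theorem \ref{cont}, shows that the bound $r\ge4$ is optimal. Let $\LL$ be the Riemann surface of the logarithm, in which $\C\setminus[0,\infty)$ is the sheet $0<\arg z<2\pi$. \emph{If $r\le3$, then $T$ extends holomorphically and $T_V$ extends meromorphically to all of $\,\LL$, and}
\begin{equation}\label{count0}
\#\big\{\text{poles of }T_V\text{ with }1\le|z|\le\varrho\,,\ |\arg z|\le a\big\}\le C_a\,\varrho^{\,(N+1)\,r!/2}.
\end{equation}
This part holds for all positive Rockland operators on graded groups whose weights do not exceed three.

\smallskip
The resolvent estimates of \cite{Ma} extend those of Kato and Yajima \cite{KY}, and they were improved for the Heisenberg group in \cite{FMRS}. These works stay on the physical sheet. For $\G=\R^N$, continuation and polynomial counting bounds are classical; see \cite{Me,Vo} and the book \cite{DZ}. Continuation through the spectrum is also known for symmetric spaces of non-compact type \cite{MV,St}. On asymptotically hyperbolic manifolds it may meet essential singularities, but only after the spectrum has been crossed \cite{Gu}. On the Heisenberg group the resolvent and the spectral measure are given by explicit formulas \cite{Mu,Mo}, and we claim no novelty for the continuation of $T$ there. We know of no earlier treatment of higher steps, and of no earlier invariant sublaplacian whose spectrum is a natural boundary.

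\smallskip
The obstruction is not visible at any finite order of regularity. For $f\in C_0^\infty(\G)$ the spectral density is $C^\infty$ on $(0,\infty)$, on every graded group (Remark \ref{smooth}). Nor is it enough to show that some kernel fails to be analytic on $\G$, because continuation only requires analyticity along dilations. For example, $y\mapsto\int_0^\infty e^{iy\eta-\sqrt\eta}\,d\eta$ is not analytic at $0$, but it extends boundedly to sectors around both half-axes.

\smallskip
What we use is a sudden change in the cost of tunnelling. Let $\mu_f(t)$ be the spectral mass of $f$ in $[0,t]$. If the resolvent could be continued, smallness of $\mu_f$ would propagate, with a H\"older exponent, from any energy $t_0$ to any higher energy $t_1$. We construct test functions $f_s$, whose $C^l$ norms grow polynomially as $s\to\infty$, such that
\begin{equation}\label{gap}
\mu_{f_s}(t_0)\le\exp\big(-c\,s^{107/10}\big)\,,\qquad\mu_{f_s}(t_1)\ge\exp\big(-C\,s^{32/3}\big)\,.
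\end{equation}
Since $107/10>32/3$, this rules out any such propagation. The groups are built from polynomials, so that $\Delta$ decomposes into Schr\"odinger operators with polynomial potentials, as in \cite{HJ}. The decay of eigenfunctions of such operators is governed by an Agmon metric made from all derivatives of the potential. This idea is due to Helffer and Nourrigat \cite{HN} and to Shen \cite{Sh}; we prove the two forms of it that we need. The new ingredient is a choice of five polynomials for which a certain frequency can be reached cheaply from bounded energies, while no frequency in a large ball around it can be reached cheaply from small energies.

\smallskip
Section \ref{abstract} is set in an abstract Hilbert space. It contains one sufficient and one necessary condition for continuation. Section \ref{graded} collects the facts about graded groups that are used later, and Section \ref{low} treats weights at most three. In Section \ref{family} we define the groups of step $r\ge4$ and prove the geometric statement behind \eqref{gap}, Proposition \ref{wall}. The last section deduces \eqref{gap} and the natural boundary. Sections \ref{family} and \ref{boundary} do not depend on Section \ref{low}.

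\section{Continuation of the resolvent for homogeneous operators}\label{abstract}

Let $H\ge0$ be a self-adjoint operator in a Hilbert space $\H$. We write $E(t)$ for its spectral projection on $[0,t]$, and
$$
\mu_f(t):=\|E(t)f\|^2,\qquad f\in\H\,.
$$

\begin{Proposition}\label{suff}
Let $\chi$ be a bounded self-adjoint operator. Assume that $t\mapsto\chi E(t)\chi$ extends holomorphically from the ray $\arg z=0$ to $\LL$, and let $D$ be the derivative of the extension. Then $T(z):=\chi(H-z)^{-1}\chi$ extends holomorphically to $\LL$, and
\begin{equation}\label{jump}
T(z)=T(e^{2\pi i}z)+2\pi i\,D(z)\,.
\end{equation}
\end{Proposition}

\begin{proof}
For $0<a<b$, the difference $T(z)-\int_a^bD(t)(t-z)^{-1}dt$ is holomorphic across $(a,b)$. By deforming the segment $[a,b]$ we continue $T$ across both rays $\arg z=0$ and $\arg z=2\pi$. The residue theorem gives \eqref{jump} near $\arg z=0$. This identity then defines $T$ on the other sheets, one after another.
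\end{proof}

\begin{Remark}\label{stieltjes}
Suppose that $\<(H-z)^{-1}f,f\>$ extends meromorphically from one half-plane to a neighbourhood of some $t>0$. The extension is holomorphic near some real interval, and on that interval $\mu_f$ is real analytic, by Stieltjes' inversion formula. So if $\mu_f$ is analytic at no point of $(0,\infty)$, the half-line is a natural boundary of $\<(H-z)^{-1}f,f\>$. The same is then true for $H^\alpha$, $\alpha>0$, since passing to $H^\alpha$ replaces $\mu_f(t)$ by $\mu_f(t^{1/\alpha})$.
\end{Remark}

Assume now that $H$ is \emph{homogeneous}: there are $q>0$ and unitary operators $W(\lambda)$, $\lambda>0$, with $W(\lambda)^{-1}HW(\lambda)=\lambda^qH$. Then
\begin{equation}\label{scale}
\mu_{W(\lambda)f}(t)=\mu_f(\lambda^{-q}t)\,.
\end{equation}

\begin{Proposition}\label{nec}
Let $H$ be homogeneous and let $\F$ be a Fr\'echet space continuously embedded in $\H$. At least one of the following statements holds.
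\begin{enumerate}
\item[(i)] For all $f$ in a dense $G_\delta$ subset of $\F$, the function $\mu_f$ is analytic at no point of $(0,\infty)$.
\item[(ii)] Whenever $0<t_0<t_1$, there are $\vartheta\in(0,1)$, numbers $\lambda_1,\dots,\lambda_n>0$ and a continuous seminorm ${\sf p}$ on $\F$ such that
$$
\mu_f(t_1)\le\mu_f(t_0)^\vartheta\,\max_i{\sf p}\big(W(\lambda_i)f\big)^{2-2\vartheta}
$$
for every $f\in\H$ for which all the vectors $W(\lambda_i)f$ belong to $\F$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Let $\mathcal D$ be an open disc in the right half-plane with centre in $\mathbb Q$ and rational radius, and let $k\in\mathbb N$. Let $\F_{\mathcal D,k}$ consist of those $f\in\F$ for which $\mu_f$ extends from $\mathcal D\cap\R$ to a holomorphic function on $\mathcal D$ bounded by $k$. This set is closed, by Montel's theorem. If all these countably many sets have empty interior, Baire's theorem gives (i).

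\smallskip
2. Otherwise some $\F_{\mathcal D,k}$ has an interior point $f_0$. The identity $\mu_f=\frac12(\mu_{f_0+f}+\mu_{f_0-f})-\mu_{f_0}$ shows that $\F_{\mathcal D,2k}$ is a neighbourhood of $0$. As $\mu_f$ is quadratic in $f$, there is a continuous seminorm ${\sf p}$ such that, for every $f\in\F$, the function $\mu_f$ extends to $\mathcal D$ and is bounded there by ${\sf p}(f)^2$.

\smallskip
3. Cover $[t_0/2,t_1]$ by finitely many discs $\lambda_i^{-q}\mathcal D$, each meeting this interval, and let $\mathcal O$ be their union. If $f$ is as in (ii), then \eqref{scale} extends $\mu_f$ to each of these discs. The extensions agree on the intersections, which are convex and meet the real axis. We obtain a holomorphic function on $\mathcal O$, bounded by $\max_i{\sf p}(W(\lambda_i)f)^2$. On $[t_0/2,t_0]$ it is bounded by $\mu_f(t_0)$. The two-constants theorem \cite[Sect.\,4.3]{Ra} gives (ii), with $\vartheta$ the harmonic measure of this segment in $\mathcal O\setminus[t_0/2,t_0]$, seen from $t_1$.
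\end{proof}

\section{Rockland operators on graded Lie groups}\label{graded}

Let $\G$ be a graded group, with unit ${\sf e}$ and Lie algebra $\g=\mathfrak v_1\oplus\dots\oplus\mathfrak v_r$, where $[\mathfrak v_i,\mathfrak v_j]\subset\mathfrak v_{i+j}$ and $\mathfrak v_r\ne\{0\}$. Elements of $\mathfrak v_j$ are said to have \emph{weight} $j$. We put $N:=\dim\g$ and $M:=\sum_jj\dim\mathfrak v_j$. We fix a basis $X_1,\dots,X_N$ of homogeneous elements and regard them as left-invariant vector fields. The dilation $\delta_\lambda$ multiplies $\mathfrak v_j$ by $\lambda^j$. It acts on $\G$ through the exponential map, and on the complexification $\g_\C$ also for $\lambda\in\C$. The operators $W(\lambda)f:=\lambda^{M/2}f\circ\delta_\lambda$, $\lambda>0$, are unitary in $\H=L^2(\G)$.

\smallskip
A \emph{positive Rockland operator} $R$ is a positive left-invariant differential operator, homogeneous of some degree $q>0$, that is injective on the smooth vectors of each non-trivial irreducible unitary representation. The group is \emph{stratified} if $\mathfrak v_1$ generates $\g$, and then $r$ is its step. In that case every scalar product on $\mathfrak v_1$ defines a \emph{sublaplacian} $\Delta=-\sum_iY_i^2$, where $\{Y_i\}$ is an orthonormal basis of $\mathfrak v_1$. It is a positive Rockland operator with $q=2$, and its form domain consists of the $f\in\H$ with all $Y_if\in\H$.

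\smallskip
We use the following facts from \cite[Ch.\,4]{FR}. The operator $R$ is essentially self-adjoint on $C_0^\infty(\G)$ and its closure is injective. Its powers $R^2,R^3,\dots$ are again positive Rockland operators. One has $e^{-tR}f=f*p_t$, where $p_t=t^{-M/q}p_1\circ\delta_{t^{-1/q}}$ and $p_1$ is a Schwartz function. Finally, if $X^\alpha$ is any product of basis vectors, of total weight $l$, then
\begin{equation}\label{maximal}
\|X^\alpha f\|\le C_\alpha\|R^{l/q}f\|\,,\qquad f\in{\sf Dom}(R^{l/q})\,.
\end{equation}

Let $E(t)$ be the spectral projections of $R$, and set $\kk:=e^RE(1)p_1\in E(1)\H$. Since $e^RE(1)$ is bounded and commutes with left translations, $E(1)f=f*\kk$ for $f\in L^1\cap L^2$. By homogeneity,
\begin{equation}\label{kernel}
E(t)\ \text{ has the integral kernel }\ t^{M/q}\,\kk\big(\delta_{t^{1/q}}(y^{-1}x)\big)\,.
\end{equation}

\begin{Remark}\label{smooth}
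By \eqref{maximal} the function $\kk$ is smooth. Hence $\mu_f\in C^\infty(0,\infty)$ for every compactly supported $f\in\H$.
\end{Remark}

Let $V$ and $\chi$ be as in the Introduction, and define $T$ and $T_V$ by \eqref{cutoff} with $R$ in place of $\Delta$. Denoting Schatten norms by $\|\cdot\|_p$, we get from \eqref{kernel}
\begin{equation}\label{HS}
\|\chi E(t)\|_2^2=C\,t^{M/q}.
\end{equation}
So $T(z)$ is compact. For large negative $z$ the resolvent identity gives
\begin{equation}\label{fred}
T_V=T(\Id+VT)^{-1},\qquad(\Id+VT)^{-1}=\Id-VT_V\,.
\end{equation}
By the analytic Fredholm theorem, $T_V$ is meromorphic on $\C\setminus[0,\infty)$, and \eqref{fred} holds there.

\section{Resonances for operators on graded Lie groups}\label{low}

In this section $r\le3$ and $\omega:=r!$. The first lemma is proved by a weighted form of Nelson's commutator method for analytic vectors \cite{Ne}. For the spaces $E(1)\H$ and for related iterated estimates see \cite{Pe,FRT}.

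\begin{Lemma}\label{entire}
The function $\kk\circ\exp$ extends to an entire function on $\g_\C$. Uniformly for $Y$ in a bounded subset of $\g_\C$,
$$
|\kk(\exp\delta_\lambda Y)|\le C\exp\big(C|\lambda|^\omega\big)\,,\qquad\lambda\in\C\,.
$$
\end{Lemma}

\begin{proof}
1. Replacing $R$ by a power does not change $E(1)$, so we assume $q\ge r$. Fix an integer $k\ge1$; no constant below depends on it. Put
$$
h_j:=\sum_{i=j+1}^r\frac1i\,,\qquad\Lambda_j:=k^{h_j}\qquad(1\le j\le r)\,.
$$
A \emph{letter} of weight $l$ is an operator $\Lambda_l^{-l}X$, where $X$ is a basis vector of weight $l$. A \emph{word} is a product of at most $k$ letters, and a \emph{$j$-word} is a word whose letters all have weight at least $j$. A \emph{$j$-field} is an operator $Z=\Lambda_j^{-i}X$, where $X$ is a basis vector of any weight $i$. If $l\ge j$ and $l+i\le r$, then $h_l-h_{l+i}\ge1/(l+i)$, and so
$$
\Lambda_j^{-i}\Lambda_l^{-l}\Lambda_{l+i}^{l+i}\le(\Lambda_{l+i}/\Lambda_l)^{l+i}\le1/k\,.
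$$
By Leibniz' rule, the commutator of a $j$-field with a $j$-word is therefore a linear combination of $j$-words of the same length, with coefficients whose absolute values sum to at most a constant.

\smallskip
2. Let $f$ range over the unit ball of $E(1)\H$, which $R$ maps into itself. Let $a_n$ be the supremum of $\|wf\|$ over words $w$ of length at most $n$. For fixed $j$, let $b_n$ be the supremum of $\Lambda_j^{-q}\|Rwf\|$ over $j$-words of length at most $n$. Both are finite by \eqref{maximal}. If $Z^\alpha$ is a product of $j$-fields of total weight $l\le q$, and $w$ is such a $j$-word, then \eqref{maximal} and H\"older's inequality for the spectral measure give
\begin{equation}\label{interp}
\|Z^\alpha wf\|\le C\,a_n^{1-l/q}\,b_n^{\,l/q}.
\end{equation}
The operator $\Lambda_j^{-q}R$ is a fixed linear combination of products of $j$-fields of total weight $q$. In $w\Lambda_j^{-q}R$ we move these fields to the left, one at a time. By step 1, $\Lambda_j^{-q}[R,w]$ is a combination, with bounded sum of absolute values of the coefficients, of terms $Z^\alpha w'$ as in \eqref{interp} with $l<q$. Since $\Lambda_j\ge1$,
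$$
b_n\le a_n+C\sum_{l<q}a_n^{1-l/q}\,b_n^{\,l/q},
$$
and hence $b_n\le Ca_n$.

\smallskip
3. Take a word of length $n+1\le k$ and let $j$ be the least weight of its letters. A letter of weight $j$ is a $j$-field. Moving one such letter to the left end produces an error of norm at most $Ca_n$ on $f$, by step 1. The main term has norm at most $Ca_n$, by \eqref{interp}. Thus $a_{n+1}\le Ca_n$, and $a_k\le C^k$.

\smallskip
4. The numbers $jh_j$ are $0$ for $r=1$; $\frac12,0$ for $r=2$; and $\frac56,\frac23,0$ for $r=3$. In every case $jh_j\le1-j/\omega$. Let $\rho\ge1$, and let $Y\in\g_\C$ have its component of weight $j$ bounded by $\rho^j$, for each $j$. By left invariance and the Euclidean Sobolev inequality, the supremum of a function is controlled by the $L^2$ norms of its left-invariant derivatives of length at most $N$. Applying step 3 with $k+N$ in place of $k$, and using $k!\ge(k/e)^k$, we get
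$$
\frac1{k!}\,\|Y^k\kk\|_{L^\infty}\le\Big(C\sum_{j=1}^r(\rho^\omega/k)^{j/\omega}\Big)^k.
$$
The right side is at most $2^{-k}$ for $k\ge C'\rho^\omega$, and at most $(C''\rho^\omega/k)^k$ for smaller $k$. So the series $\sum_k(Y^k\kk)({\sf e})/k!$ defines an entire function of $Y$, bounded by $C\exp(C\rho^\omega)$. For real $Y$ its sum is $\kk(\exp Y)$, because the same bound controls Taylor's remainder.
\end{proof}

\begin{Theorem}\label{cont}
Let $R$ be a positive Rockland operator of degree $q$ on a graded group with largest weight $r\le3$, and let $\omega=r!$.
\begin{enumerate}
\item[(i)] $T$ extends holomorphically to $\LL$, and $\|T(z)\|\le C(1+|\arg z|)\exp\big(C|z|^{\omega/q}\big)$ for $|z|\ge1$.
\item[(ii)] $T_V$ extends meromorphically to $\LL$, with singular parts of finite rank. For $a>0$ and $\varrho\ge1$ it has at most $C_a\,\varrho^{(N+1)\omega/q}$ poles with $1\le|z|\le\varrho$ and $|\arg z|\le a$.
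\end{enumerate}
\end{Theorem}

The poles are the \emph{resonances} of $R+V$. They are counted with their multiplicity as zeros of the regularized determinant $\det_p(\Id+VT)$, where $p>\max(2,M/q)$ is an integer. The counting argument follows the determinant method of \cite{Me,Vo,DZ}.

\begin{proof}
1. By \eqref{kernel} and Lemma \ref{entire}, Proposition \ref{suff} applies. The kernel of $D(z)$ is $\chi(x)\,{\sf d}(z,\log(y^{-1}x))\,\chi(y)$, where ${\sf d}$ is holomorphic on $\LL\times\g_\C$ and, for $Y$ in a bounded set,
$$
|{\sf d}(z,Y)|\le C|z|^{M/q-1}\exp\big(C|z|^{\omega/q}\big)\,.
$$

2. Let $|z|\ge1$ and let $\dot z$ be the projection of $z$ to $\C$. Write $T=T_\infty+T_{\rm low}$, with
$$
T_\infty(z):=\chi(R-\dot z)^{-1}\big(\Id-E(2|z|)\big)\chi\,.
$$
From \eqref{HS} we have $\|\chi E(t)\|_p\le Ct^{M/(pq)}$. Summing over dyadic spectral intervals gives
\begin{equation}\label{high}
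\|T_\infty(z)\|_p+\big\|T(e^{i\pi}|z|)\big\|_p\le C|z|^{M/(pq)-1}.
\end{equation}
For $0\le\arg z\le2\pi$ one has $T_{\rm low}(z)=\int_{\mathcal C}D(t)(t-\dot z)^{-1}dt$. Here $\mathcal C$ is $[0,2|z|]$ with the part $[|z|/2,3|z|/2]$ replaced by a semicircle, the lower one if $\arg z\le\pi$ and the upper one otherwise. On $\mathcal C$ one has $|t-\dot z|\ge|z|/2$. On the other sheets, \eqref{jump} adds at most $1+|\arg z|$ terms $\pm2\pi iD$, evaluated at points of modulus $|z|$. This proves (i).

\smallskip
3. By step 2, the kernel of $T_{\rm low}(z)$ is $\chi(x)\chi(y)$ times a function that is entire in $\log x$; recall that the group law is polynomial. For $|\arg z|\le a$ and $y$ in the support of $\chi$, this function is bounded by $\exp(C_a|z|^{\omega/q})$ on any fixed complex ball. Truncating its Taylor series below degree $l$ gives an operator of rank at most $l^N$, with error at most $2^{-l}\exp(C_a|z|^{\omega/q})$. So the singular values satisfy
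\begin{equation}\label{sing}
s_n\big(T_{\rm low}(z)\big)\le\exp\big(C_a|z|^{\omega/q}-cn^{1/N}\big)\,.
\end{equation}
The same arguments show that $T$ is locally bounded on all of $\LL$ in the norm $\|\cdot\|_p$, hence holomorphic in this norm. By \eqref{fred} and the analytic Fredholm theorem, $T_V$ is meromorphic on $\LL$ with singular parts of finite rank. Its poles are the points where $\Id+VT$ is not invertible.

\smallskip
4. It remains to count the zeros of the holomorphic function
$$
\Phi(z):=\det\big(\Id-(-VT(z))^p\big)=\prod_{\zeta^p=1}{\det}_p\big(\Id+\zeta VT(z)\big)\,.
$$
Weyl's inequality, the inequality $s_{2n-1}(A+B)\le s_n(A)+s_n(B)$, and \eqref{high}, \eqref{sing} give
$$
\log|\Phi(z)|\le\sum_n\log\big(1+s_n(VT(z))^p\big)\le C_a|z|^{(N+1)\omega/q}
$$
for $|z|\ge1$, $|\arg z|\le a$. Also $\Phi(e^{i\pi}\varrho)\to1$ as $\varrho\to\infty$, by \eqref{high}. We apply Jensen's formula in the variable $\log(z/\varrho)$, on a disc with centre $i\pi$ and with radius depending only on $a$. For large $\varrho$ it bounds the number of zeros with $\varrho/2\le|z|\le\varrho$, $|\arg z|\le a$, by $C_a\varrho^{(N+1)\omega/q}$. Summing dyadically proves (ii), since a compact subset of $\LL$ contains finitely many zeros.
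\end{proof}

\begin{Example}
A sublaplacian is invariant under the automorphism $\delta_{-1}$, so $D(e^{2\pi i}z)=(-1)^MD(z)$. If $r\le3$ and $M$ is odd, \eqref{jump} shows that $T$ and $T_V$ are single-valued functions of $\sqrt z\in\C\setminus\{0\}$. This is the case on the Engel group, where $N=4$, $M=7$ and $r=3$. For $\G=\R^N$ the exponent in \eqref{count0} is $(N+1)/2$, while the optimal one is $N/2$; we have not tried to optimize it.
\end{Example}

\section{A family of stratified groups}\label{family}

Write the points of $\R^7$ as $x=(u,v,w,x_4,x_6,x_7,x_8)$. The indices refer to the curve $x_i=t^i$, on which the three polynomials
$$
Q_1:=x_4^2-x_8\,,\qquad Q_2:=x_6^2-x_4x_8\,,\qquad Q_3:=x_7^2-x_6x_8
$$
vanish. Define
\begin{equation}\label{polys}
P_0:=u^2+v^2+x_4^2-2x_8\,,\qquad P_i:=uQ_i\quad(i=1,2,3)\,,\qquad P_4:=u^2w\,.
\end{equation}
Let $\fa_j$ be the real span of the partial derivatives of order $j-1$ of $P_0,\dots,P_4$. These spaces have the following bases:
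$$
\begin{array}{ll}
\fa_1:&P_0,\ P_1,\ P_2,\ P_3,\ P_4\,;\\[2pt]
\fa_2:&1,\ u,\ v,\ x_4,\ Q_1,\ Q_2,\ Q_3,\ ux_4,\ ux_6,\ ux_7,\ ux_8,\ uw,\ u^2;\\[2pt]
\fa_3:&1,\ u,\ w,\ x_4,\ x_6,\ x_7,\ x_8\,;\\[2pt]
\fa_4:&1\,.
\end{array}
$$
Let $\fa:=\fa_1\oplus\dots\oplus\fa_4$ be their \emph{external} direct sum, of dimension $26$. We write $g_{(j)}$ for the copy of a polynomial $g$ in $\fa_j$, and we declare the listed elements orthonormal. The space $\R^7$ acts on $\fa$ by the commuting nilpotent maps $(x\cdot\partial)g_{(j)}:=(x\cdot\nabla g)_{(j+1)}$.

\smallskip
Let $\fb$ be any stratified Lie algebra with first layer $\R^7$. It acts on $\fa$ through $\fb/[\fb,\fb]=\R^7$. Regarding $\fa$ as an Abelian Lie algebra, we form
$$
\g(\fb):=\fa\rtimes\fb\,.
$$
This is a stratified Lie algebra with first layer $\R^7\oplus\fa_1$. Its step is the larger of $4$ and the step of $\fb$. We denote the corresponding group by $\G(\fb)$. A sublaplacian on it is called \emph{split} if $\R^7$ and $\fa_1$ are orthogonal for the scalar product that defines it.

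\begin{Lemma}\label{split}
Let $\fb$ be the free nilpotent Lie algebra of step $r\ge4$ on seven generators. Then every sublaplacian on $\G(\fb)$ is the image of a split one under an automorphism that commutes with dilations.
\end{Lemma}

\begin{proof}
The orthogonal complement of $\fa_1$ in the first layer is $\{X+AX\mid X\in\R^7\}$, for some linear map $A:\R^7\to\fa_1$. Since $\g(\fb)$ has step $r$, the map $X\mapsto X+AX$ extends to a graded homomorphism $\beta:\fb\to\g(\fb)$. We have $\beta(Z)-Z\in\fa$ for all $Z\in\fb$, because this holds for generators. As $\fa$ is Abelian, $y+Z\mapsto y+\beta(Z)$ is an automorphism. It fixes $\fa_1$ and maps $\R^7$ onto the orthogonal complement of $\fa_1$.
\end{proof}

The rest of this section concerns only the action of $\R^7$ on the dual space $\fa^*$. For $\xi\in\fa^*$ and $x\in\R^7$ put $\xi^x:=\xi\circ e^{x\cdot\partial}$. The maps $\xi\mapsto\xi^x$ form a group, have determinant one, and are polynomial of degree at most three in $x$. They preserve the three numbers
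$$
\kappa:=\xi(1_{(2)})\,,\qquad\tau:=\xi(1_{(3)})\,,\qquad\sigma:=\xi(1_{(4)})\,.
$$
Let $|\xi|_j$ be the norm of the restriction of $\xi$ to $\fa_j$, and define
$$
m(\xi):=\sum_{j=1}^4|\xi|_j^{1/j},\qquad d(\xi):=\inf_\Gamma\int_\Gamma m(\xi^x)\,|dx|\,.
$$
The infimum is over all piecewise $C^1$ paths $\Gamma$ from $0$ to a point $x$ with $m(\xi^x)<1/2$. If there is no such point, $d(\xi)=\infty$. The function $d$ is upper semicontinuous, hence Borel. It will measure the cost of reaching the frequency $\xi$ from small energies.

\smallskip
Let $\xi_0(g_{(j)}):=g(0)$. By Taylor's formula, $\xi_0^x(g_{(j)})=g(x)$. For a large parameter $s$ we set
$$
x(s):=(s^4,0,0,s^4,s^6,s^7,s^8)\,,\quad\xi_s:=\xi_0^{x(s)},\quad K:=s^{32/3},\quad L:=s^{107/10}.
$$
Thus $K=o(L)$ and $L=o(s^{11})$. The functional $\xi_s$ vanishes on $\fa_1$, and $|\xi_s|\le Cs^{12}$. On the elements $ux_8$, $ux_7$, $u^2$ of $\fa_2$ it takes the values $s^{12}$, $s^{11}$, $s^8$.

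\begin{Lemma}\label{path}
For $s\ge1$ there is a path $\Gamma_s$ from $0$ to $x(s)$, of length at most $Cs^8$, such that $\int_{\Gamma_s}\big(1+m(\xi_0^x)\big)|dx|\le CK$.
\end{Lemma}

\begin{proof}
First follow $t\mapsto(0,t^4,0,t^4,t^6,t^7,t^8)$ for $0\le t\le s$. On this arc the basis polynomials of $\fa_1$ vanish, those of $\fa_2$ are $O(s^4)$, and those of $\fa_3$ are $O(s^8)$. So $m\le Cs^{8/3}$, and the length is $O(s^8)$.

Then put $(u,v)=s^4(\sin\alpha,\cos\alpha)$ for $0\le\alpha\le\pi/2$, keeping the other coordinates fixed. All the $P_i$ still vanish, and the basis polynomials of $\fa_2$ are $O(s^{12})$. So $m\le Cs^6$ on an arc of length $O(s^4)$. The total is $O(s^{32/3}+s^{10})$.
\end{proof}

The next proposition is the central point. Its proof shows that an error of size $L$ still allows one to read off from $\xi_s$ a lower bound for $|\kappa|$, unless the path is expensive. Small energies require $|\kappa|$ to be small.

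\begin{Proposition}\label{wall}
For all sufficiently large $s$, if $\,|\xi-\xi_s|\le2L$, then $d(\xi)\ge L$.
\end{Proposition}

\begin{proof}
Suppose that $\Gamma$ joins $0$ to a point $x^0$ with $m(\xi^{x^0})<1/2$, and that $\int_\Gamma m(\xi^x)|dx|<L$. By invariance of $\kappa,\tau,\sigma$,
\begin{equation}\label{small}
|\kappa|\le1/4\,,\qquad|\tau|\le1\,,\qquad|\sigma|\le1\,.
\end{equation}
All constants and all $o(1)$ terms below are uniform in $\xi$ and $\Gamma$.

\smallskip
1. \emph{A lower bound for $|\sigma|$.} The locally Lipschitz functions $n_j(x):=|\xi^x|_j$ satisfy $|\nabla n_j|\le Cn_{j+1}$, and $n_4=|\sigma|$. Hence
$$
\big|\nabla n_3^{4/3}\big|\le C|\sigma|\,m(\xi^x)\,,\qquad\big|\nabla n_2^{3/2}\big|\le Cn_3\,m(\xi^x)\,.
$$
Integrating along $\Gamma$ from $x^0$, we get $n_3\le C(1+|\sigma|L)^{3/4}$ on $\Gamma$, and then
$$
(s^{12}-2L)^{3/2}\le n_2(0)^{3/2}\le CL\,(1+|\sigma|L)^{3/4}.
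$$
It follows that $|\sigma|\ge cs^{24}L^{-7/3}=cs^{-29/30}$. For large $s$ we thus have
\begin{equation}\label{sigma}
|\sigma|\ge s^{-1},\qquad|\xi|_3/|\sigma|\le C|\sigma|^{-1/4}L^{3/4}\le s^{9}.
\end{equation}

2. \emph{A normal form.} We define a point $p\in\R^7$. For each of the six coordinate functions $g$ other than $v$, put $g(p):=\xi(g_{(3)})/\sigma$. Choose the $v$-coordinate of $p$ so that the $v$-coordinate of $p':=p+x^0$ is zero. Let $\eta:=\xi^{-p}$. Then $\eta^p=\xi$, $\eta^{p'}=\xi^{x^0}$, and $\eta^x(g_{(3)})=\sigma g(x)$ for these six functions $g$. The path $p+\Gamma$ joins $p$ to $p'$, and the integral of $m(\eta^x)$ along it is less than $L$.

Let $g^{[k]}$ denote the homogeneous part of degree $k$ of a polynomial $g$. Since $\eta(g_{(3)})=\tau g(0)$ for all $g\in\fa_3$, expanding the exponential gives
\begin{align}
\eta^x(g_{(2)})&=\eta(g_{(2)})+\tau g^{[1]}(x)+\sigma g^{[2]}(x)\,,&&g\in\fa_2\,,\label{two}\\
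\eta^x(P_{(1)})&=\eta(P_{(1)})+\eta\big((x\cdot\partial)P_{(1)}\big)+\tau P^{[2]}(x)+\sigma P^{[3]}(x)\,,&&P\in\fa_1\,.\label{one}
\end{align}
We have $|\eta^{p'}|\le1$, so $|\sigma||p'|\le1$ and $|p'|\le s$. Taking $x=p'$, first in \eqref{two} and then in \eqref{one}, we find
\begin{equation}\label{eta}
|\eta|_2\le Cs\,,\qquad|\eta|_1\le Cs^2.
\end{equation}

From now on $u,v,w,x_4,\dots,x_8$ denote the coordinates of $p$. By \eqref{sigma}, all of them except $v$ are at most $s^9$ in absolute value. The polynomials $P_1,P_2,P_3$ do not involve $v$, so for them the first two terms of \eqref{one} are $O(s^{10})$ at $x=p$. Now compare $\eta^p=\xi$ with $\xi_s$. Formulas \eqref{two} and \eqref{one} give
\begin{gather}
A:=\sigma ux_8=s^{12}+O(L)\,,\qquad\sigma ux_7=s^{11}+O(L)\,,\qquad\sigma u^2=O(L)\,,\label{obs2}\\
\sigma u(x_7^2-x_6x_8)=O(L)\,,\quad\sigma u(x_6^2-x_4x_8)=O(L)\,,\quad\sigma ux_4^2-\tau ux_8=O(L)\,.\label{obs1}
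\end{gather}

3. \emph{The coordinate $x_8$ is large.} By \eqref{obs2}, $|u|=o(|x_8|)$. On the ball of radius $|u|/2$ around $p$, the product of the first and last coordinates is therefore at least $|ux_8|/4$ in absolute value. This product is one of the basis elements of $\fa_2$. By \eqref{two} and \eqref{eta}, on this ball $|\eta^x|_2\ge s^{12}/5$, and so $m(\eta^x)\ge s^6/3$. In particular $p'$ is outside the ball, and the path has to leave it. Hence $|u|s^6/6\le L$, and
\begin{equation}\label{large}
|x_8|\ge|A|/|u|\ge cs^{18}/L\,,\qquad L/|x_8|\le Cs^{17/5}=o(s^4)\,.
\end{equation}

4. \emph{The ratios of the coordinates.} Put $t_i:=x_i/x_8$. By \eqref{obs2}, $t_7=(1+o(1))s^{-1}$. Dividing \eqref{obs1} by $x_8$ and using \eqref{large}, we obtain
$$
A(t_7^2-t_6)=o(s^4)\,,\qquad A(t_6^2-t_4)=o(s^4)\,,\qquad At_4^2-\tau u=o(s^4)\,.
$$
As $A=(1+o(1))s^{12}$, these give in turn
$$
t_6=(1+o(1))s^{-2},\qquad t_4=(1+o(1))s^{-4},\qquad\tau u=(1+o(1))s^4.
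$$

5. \emph{The contradiction.} Let $\rho:=(u^2+v^2+x_4^2)^{1/2}$. By step 4 and \eqref{small},
\begin{equation}\label{rho}
|\tau|\rho^2\ge2|\tau u||x_4|=(2+o(1))|x_8|\,,\qquad\rho\ge|\tau|\rho\ge s^4/2\,.
\end{equation}
We apply \eqref{one} to $P_0$. In its linear term the last coordinate has coefficient $-2\kappa$. The only other coordinates that occur are the three that define $\rho$, and their coefficients are $O(s)$. So, for $|x-p|\le\rho/10$,
$$
\begin{aligned}
m(\eta^x)\ge\big|\eta^x\big((P_0)_{(1)}\big)\big|&\ge\tfrac{81}{100}|\tau|\rho^2-2|\kappa|\big(|x_8|+\rho/10\big)-Cs\rho-Cs^2\\
&\ge\big(\tfrac{81}{100}-\tfrac14-o(1)\big)|\tau|\rho^2\ge\tfrac12|\tau|\rho^2,
\end{aligned}
$$
by \eqref{small} and \eqref{rho}. The path has to leave this ball as well. Hence $L\ge|\tau|\rho^3/20\ge s^{12}/160$, which is false for large $s$.
\end{proof}

\section{Natural boundaries for operators on stratified groups}\label{boundary}

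Let $\G=\G(\fb)$, and let $\B$ be the subgroup with Lie algebra $\fb$. We fix a split sublaplacian
$$
\Delta=-\sum_{i=1}^7Z_i^2-\sum_{k=0}^4Y_k^2\,,
$$
where $\{Z_i\}$ is a basis of $\R^7$ and $\{Y_k\}$ is a basis of $\fa_1$. Each element of $\G$ is uniquely a product $\exp(y)\,b$ with $y\in\fa$ and $b\in\B$, and $dy\,db$ is a Haar measure. Let $\bar b\in\R^7$ be the first-layer component of $\log b$. The partial Fourier transform
$$
\hat f(\xi,b):=\int_\fa e^{-i\xi(y)}f(y,b)\,dy
$$
identifies $\H$ with $L^2(\fa^*\times\B)$, for a suitable normalization of $d\xi$. For $Y\in\fa$ one has $\exp(y)\,b\exp(tY)=\exp(y+te^{\bar b\cdot\partial}Y)\,b$. So the field $Y$ becomes multiplication by $i\xi^{\bar b}(Y)$, while the $Z_i$ act as left-invariant fields on $\B$.

\smallskip
For $Y\in\fa_j$, inequality \eqref{maximal} says that $|Y|^2\le C\Delta^j$. Since $t\mapsto t^{1/j}$ is operator monotone, $|Y|^{2/j}\le C\Delta$. Writing ${\sf m}(\xi,b):=m(\xi^{\bar b})$ and summing over the basis of $\fa$, we get
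\begin{equation}\label{uncert}
\|{\sf m}\psi\|^2\le C_0\|\Delta^{1/2}\psi\|^2,\qquad\psi\in{\sf Dom}(\Delta^{1/2})\,.
\end{equation}

The first lemma is an estimate of Agmon's type \cite{Ag}, for a spectral projection.

\begin{Lemma}\label{upper}
There are $t_0,c_0>0$, depending only on $\Delta$, such that for every $L>0$ the function $\phi(\xi,b):=c_0\min\{d(\xi^{\bar b}),L\}$ satisfies
$$
\mu_f(t_0)\le2\,\|e^{-\phi}\hat f\|^2,\qquad f\in\H\,.
$$
\end{Lemma}

\begin{proof}
By the definition of $d$, the function $x\mapsto\min\{d(\xi^x),L\}$ is locally Lipschitz, with gradient bounded by $m(\xi^x)$. So we can choose $c_0$ such that $\sum_i|Z_i\phi|^2\le{\sf m}^2/(2C_0)$. Since $\phi$ is bounded, \eqref{uncert} shows that multiplication by $e^\phi$ preserves the form domain of $\Delta$. For $\psi\in{\sf Dom}(\Delta)$ we have
$$
\begin{aligned}
{\sf Re}\,\<e^\phi\Delta\psi,e^\phi\psi\>&=\|\Delta^{1/2}e^\phi\psi\|^2-\sum_i\|(Z_i\phi)e^\phi\psi\|^2\\
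&\ge\frac1{2C_0}\|{\sf m}e^\phi\psi\|^2\ge\frac1{8C_0}\big(\|e^\phi\psi\|^2-\|\psi\|^2\big)\,.
\end{aligned}
$$
The last inequality holds because $\phi=0$ where ${\sf m}<1/2$. Put $t_0:=1/(16C_0)$ and $\beta:=\|e^\phi E(t_0)\|<\infty$. If $\psi$ is a unit vector in $E(t_0)\H$, then $\Delta\psi$ lies in the same space and has norm at most $t_0$. So the left side is at most $t_0\beta^2$. Taking the supremum over $\psi$ gives $2(\beta^2-1)\le\beta^2$, that is, $\beta^2\le2$. It remains to pass to the adjoint $E(t_0)e^\phi$.
\end{proof}

For the lower bound we first work on the quotient $\G_0:=\G/[\B,\B]=\G(\R^7)$. The image $\Delta_0$ of $\Delta$ on $\G_0$ is the direct integral over $\xi\in\fa^*$ of the Schr\"odinger operators
$$
S_\xi:=-\sum_i(Z_i\cdot\nabla)^2+\sum_k\xi^x(Y_k)^2\qquad\text{in }L^2(\R^7)\,.
$$
Their principal part is a fixed elliptic operator with constant coefficients. Inequality \eqref{uncert} for $\G_0$ gives
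\begin{equation}\label{fibre}
\int m(\xi^x)^2|\psi(x)|^2dx\le C\,\|S_\xi^{1/2}\psi\|^2.
\end{equation}
For a given $\psi\in C_0^\infty(\R^7)$ this holds for almost every $\xi$, hence for every $\xi$ by continuity. It extends to the form domain by density.

\begin{Lemma}\label{lower}
For $\eta$ in a neighbourhood of $\xi_0$, the operator $S_\eta$ has a positive normalized eigenfunction $\psi_\eta$ with eigenvalue at most $C$. If $s$ is large, $|\eta-\xi_0|\le s^{-25}$ and $|x|\le s^{-13}$, then
$$
\psi_\eta\big(x(s)+x\big)\ge e^{-CK}.
$$
The constant $C$ depends only on $\Delta$.
\end{Lemma}

\begin{proof}
1. Near $\xi_0$ the invariants $\sigma$ and $\tau$ are close to $1$. Evaluating $\eta^x$ on the six coordinate functions in $\fa_3$ and on $v_{(2)}$, we see that $m(\eta^x)\ge c|x|^{1/3}-C$, uniformly in $\eta$. By \eqref{fibre} and Rellich's criterion, $S_\eta$ has compact resolvent. Its ground state $\psi_\eta$ can be taken positive, and one fixed test function bounds the eigenvalue uniformly. By \eqref{fibre} again, a fixed ball carries at least half of the integral of $\psi_\eta^2$.

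\smallskip
2. Given $x\in\R^7$, let $\ell:=(1+m(\eta^x))^{-1}$. For $|x'-x|\le\ell$ we have
$$
|\eta^{x'}|_1\le C\sum_{j=1}^4\ell^{\,j-1}|\eta^x|_j\le C/\ell\,.
$$
When this ball is rescaled to unit size, the eigenvalue equation therefore has a uniformly bounded potential. Harnack's inequality and the interior gradient estimate \cite[Th.\,8.20 and Th.\,3.9]{GT} give
\begin{equation}\label{grad}
|\nabla\log\psi_\eta(x)|\le C\big(1+m(\eta^x)\big)\,.
\end{equation}
Together with step 1, this shows that $\psi_\eta(0)\ge c>0$.

\smallskip
3. If $|\eta-\xi_0|\le s^{-25}$ and $|x'|\le Cs^8$, then $|\eta^{x'}-\xi_0^{x'}|\le C/s$, and so $m(\eta^{x'})\le m(\xi_0^{x'})+C$. We integrate \eqref{grad} along the path of Lemma \ref{path}, and then along the segment from $x(s)$ to $x(s)+x$. On this segment $|\xi_0^{x'}-\xi_s|\le C/s$, so that $m(\eta^{x'})\le Cs^6$. The total integral is at most $CK$.
\end{proof}

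We now define the test functions. They use the iterated convolutions of Ehrenpreis and H\"ormander \cite[Sect.\,1.3--1.4]{Ho}. Let $0<\varepsilon\le1$, and let $\theta$ be a smooth probability density on $\fa$ supported in $\{|y|\le\varepsilon\}$. Choose $\gamma$ such that $|\hat\theta(\xi)|\le1/e$ for $|\xi|\ge\gamma$, and put $n:=\lfloor L/\gamma\rfloor$. Let $\theta_n$ be the $n$-fold convolution of $n^{26}\theta(n\,\cdot)$. This is a probability density supported in $\{|y|\le\varepsilon\}$, and $\hat\theta_n(\xi)=\hat\theta(\xi/n)^n$. Fix also a non-zero function $0\le\zeta\in C_0^\infty(\B)$ supported where $|\bar b|\le1$. We set
\begin{equation}\label{test}
f_s(y,b):=e^{i\xi_s(y)}\,\theta_n(y)\,\zeta(\delta_{s^{13}}b)\,.
\end{equation}
Derivatives of $\theta_n$ can be placed on a single convolution factor, so each norm $\|f_s\|_{C^l}$ is bounded by a power of $s$. A given neighbourhood of ${\sf e}$ contains the support of $f_s$ if $\varepsilon$ is small and $s$ is large.

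\begin{Proposition}\label{both}
There are $0<t_0<t_1$, depending only on $\Delta$, with the following property. For every choice of $\varepsilon$ and $\theta$ there is $c>0$ such that, for all large $s$,
$$
\mu_{f_s}(t_0)\le e^{-cL},\qquad\mu_{f_s}(t_1)\ge e^{-2t_1K}.
$$
\end{Proposition}

\begin{proof}
1. We have $\hat f_s(\xi,b)=\hat\theta_n(\xi-\xi_s)\,\zeta(\delta_{s^{13}}b)$. Suppose that $|\xi-\xi_s|\le L$ and $|\bar b|\le s^{-13}$. Then $|\xi|\le Cs^{12}$, so $|\xi^{\bar b}-\xi_s|\le2L$. By Proposition \ref{wall}, the weight of Lemma \ref{upper} equals $c_0L$ at $(\xi,b)$. The remaining frequencies satisfy
$$
\int_{|\xi|\ge L}|\hat\theta_n(\xi)|^2d\xi\le e^{-2(n-1)}\int|\hat\theta(\xi/n)|^2d\xi\le Cn^{26}e^{-2n}.
$$
Lemma \ref{upper} now gives the first inequality.

\smallskip
2. In the rest of the proof, the constants $C_1,C_2,C_3$ depend only on $\Delta$. Polynomial factors in $s$ may depend on $\theta$; for large $s$ they are absorbed by $e^K$. Let
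$$
\Pi f(y,x):=\int_{[\fb,\fb]}f\big(y,\exp(x+Z)\big)\,dZ
$$
be integration over the fibres of $\G\to\G_0$. The partial Fourier transform of $\Pi f_s$ is $\hat\theta_n(\xi-\xi_s)\zeta_s(x)$. Here $\zeta_s\ge0$ is supported in $\{|x|\le s^{-13}\}$, and its integral is a positive constant times a power of $s$.

Consider the set of frequencies $\xi=\eta^{x(s)}$ with $|\eta-\xi_0|\le s^{-25}$. Its measure is also a positive constant times a power of $s$. On this set $|\xi-\xi_s|\le1$, so $|\hat\theta_n(\xi-\xi_s)|\ge\cos1$. Moreover $\psi_\eta(x(s)+\cdot)$ is a normalized eigenfunction of $S_\xi$, with the same eigenvalue as $\psi_\eta$. By Lemma \ref{lower},
$$
\|e^{-KS_\xi}\zeta_s\|\ge e^{-CK}\int\zeta_s(x)\,\psi_\eta\big(x(s)+x\big)\,dx\ge e^{-C_1K}.
$$
Integrating over this set of frequencies, we obtain
\begin{equation}\label{down}
\|e^{-K\Delta_0}\Pi f_s\|_{L^2(\G_0)}\ge e^{-C_2K}.
\end{equation}

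3. The map $\Pi$ is continuous between the Schwartz spaces, and $\Pi\Delta=\Delta_0\Pi$. By uniqueness for the heat equation, the function in \eqref{down} equals $\Pi g$, where $g:=e^{-K\Delta}f_s=f_s*p_K$. Two applications of the Cauchy--Schwarz inequality give
$$
\|\Pi g\|^2\le C\big\|(1+|Z|)^Ng\big\|^2\le C\,\|g\|\,\big\|(1+|Z|)^{2N}g\big\|\,.
$$
The last factor is bounded by a power of $s$, since $p_K$ is a dilate of a Schwartz function and the $f_s$ are supported in a fixed compact set. Therefore
$$
e^{-C_3K}\le\|e^{-K\Delta}f_s\|\le\mu_{f_s}(t_1)^{1/2}+e^{-t_1K}\|f_s\|
$$
for every $t_1>0$. With $t_1:=t_0+C_3+1$, the second inequality of the proposition follows for large $s$.
\end{proof}

For a compact set $\Omega\subset\G$, let $C^\infty_\Omega$ be the Fr\'echet space of smooth functions on $\G$ supported in $\Omega$.

\begin{Theorem}\label{main}
Let $r\ge4$, let $\fb$ be the free nilpotent Lie algebra of step $r$ on seven generators, and let $\Delta$ be any sublaplacian on the stratified group $\G(\fb)$, which has step $r$. Let $\Omega$ be a compact set with non-empty interior. Then, for every $f$ in a dense $G_\delta$ subset of $C^\infty_\Omega$\,:
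\begin{enumerate}
\item[(i)] the smooth function $\mu_f$ is analytic at no point of $(0,\infty)$;
\item[(ii)] for every $\alpha>0$, the half-line $(0,\infty)$ is a natural boundary of $\<(\Delta^\alpha-z)^{-1}f,f\>$.
\end{enumerate}
The same holds for every split sublaplacian on $\G(\fb)$, for any stratified $\fb$ with first layer $\R^7$.
\end{Theorem}

\begin{proof}
By Lemma \ref{split} it suffices to treat split sublaplacians, and by Remark \ref{stieltjes} it suffices to prove (i). By left invariance we may assume that ${\sf e}$ is an interior point of $\Omega$.

Suppose that the assertion fails. Then alternative (ii) of Proposition \ref{nec} holds for $\F=C^\infty_\Omega$. We apply it with the numbers $t_0,t_1$ of Proposition \ref{both}. Only finitely many dilations occur, so there are a neighbourhood $U$ of ${\sf e}$, an integer $l$ and $\vartheta\in(0,1)$ such that
$$
\mu_f(t_1)\le C\,\mu_f(t_0)^\vartheta\,\|f\|_{C^l}^{2-2\vartheta},\qquad f\in C_0^\infty(U)\,.
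$$
Now choose $\varepsilon$ so small that $f_s\in C_0^\infty(U)$ for large $s$. Proposition \ref{both} gives
$$
e^{-2t_1K}\le s^Ce^{-c\vartheta L}
$$
for all large $s$. This is impossible, because $K=o(L)$.
\end{proof}

\begin{Corollary}\label{perturbed}
Let $\Delta$ be as in Theorem \ref{main} and let $V$ be a bounded complex function with compact support. Let $\chi$ be the characteristic function of a compact set that has non-empty interior and contains the support of $V$. Then $(0,\infty)$ is a natural boundary of $\chi(\Delta+V-z)^{-1}\chi$.
\end{Corollary}

\begin{proof}
Otherwise $T_V$ extends holomorphically, from one half-plane, to some disc centred on $(0,\infty)$. The extension takes compact values, since its class modulo compact operators is holomorphic and vanishes on half of the disc. By \eqref{fred}, $\Id-VT_V$ is invertible at some point of the disc. The analytic Fredholm theorem then extends $T=T_V(\Id-VT_V)^{-1}$ meromorphically to the disc. This contradicts Theorem \ref{main}.
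\end{proof}

\begin{Example}
The smallest group in the family is $\G_0=\G(\R^7)$. It has step four and layers of dimensions $12,13,7,1$, so $N=33$ and $M=63$. Theorem \ref{main} and Corollary \ref{perturbed} apply to the sublaplacian defined by the seven coordinate directions and by $P_0,\dots,P_4$.
\end{Example}

\begin{Remark}
By Theorems \ref{cont} and \ref{main}, the cut-off resolvents of all sublaplacians on all stratified groups of step $r$ continue through the spectrum if and only if $r\le3$. We do not classify the individual groups of step $r\ge4$. In particular, our argument does not decide the case of the free nilpotent groups.
\end{Remark}

\end{document}
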